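\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\z}{\zeta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\mot}{\mathfrak m}
\newcommand{\dr}{\mathfrak a}

\title{Block Shuffles and Multiple Zeta Values\\ along Arbitrary Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
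Bowman and Bradley evaluated certain cyclic sums of multiple zeta values.
Hirose and Sato traced such evaluations to the fact that block shuffle
products vanish when integrated along the segment from $0$ to $1$. We show
that this vanishing is the first case of a product formula which holds along
every path, and for motivic as well as numerical values. For spiral paths the
formula is explicit. It leads to an infinite sequence of cyclic sum
evaluations, of which the first is the cyclic insertion identity and the
second concerns symmetric multiple zeta values.
\end{abstract}

\section{Introduction}\label{sect:intro}

The multiple zeta values are the sums
\[
 \z(s_1,\dots,s_r):=\sum_{n_1>\cdots>n_r>0}n_1^{-s_1}\cdots n_r^{-s_r},
\]
where the $s_j$ are positive integers and $s_1\ge2$. One of the earliest
evaluations in arbitrary depth is $\z(\{3,1\}^n)=2\pi^{4n}/(4n+2)!$, predicted
by Zagier~\cite{Zag} and established in~\cite{BBBLa}. For a vector
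$\vec s=(m_0,\dots,m_{2n})$ of non-negative integers, put $m=2n+\sum_jm_j$ and
\[
 Z(\vec s):=\z(\{2\}^{m_0},3,\{2\}^{m_1},1,\{2\}^{m_2},\dots,
 3,\{2\}^{m_{2n-1}},1,\{2\}^{m_{2n}}).
\]
Let $C_r(j)$ be the set of $r$-tuples of non-negative integers with sum $j$.
Bowman and Bradley~\cite{BowBrad} extended Zagier's formula to
\begin{equation}\label{BB}
 \sum_{\vec s\in C_{2n+1}(m-2n)}Z(\vec s)
 =\frac{2\pi^{2m}}{(2m+2)!}\binom{m+1}{2n+1}.
\end{equation}
This is an average of the finer identity
\begin{equation}\label{CI}
 \sum_{j=0}^{2n}Z(m_j,\dots,m_{2n},m_0,\dots,m_{j-1})=\frac{\pi^{2m}}{(2m+1)!},
\end{equation}
which had been conjectured in~\cite{BBBLc} under the name of cyclic insertion.

Charlton~\cite{Ch} proved a symmetrized form of~\eqref{CI} up to a rational
factor. His method was to encode an iterated integral by the word
$x_{l_1}\cdots x_{l_d}$ listing the lengths of its alternating blocks.
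Keilthy~\cite{Ke1} showed that shuffles of such words vanish modulo products
and words with fewer blocks. The strongest result known to us is that of
Hirose and Sato~\cite{HS}. They deformed the shuffle product into the
\emph{block shuffle product} $\diamond$, proved that
\begin{equation}\label{HSid}
 L(u\diamond v)=0
\end{equation}
for all non-empty words $u$ and $v$, and deduced~\eqref{CI}. Here $L(u)$ is the
regularized integral of $u$ along the segment from $0$ to $1$.

Our main result removes the restriction to the segment. Let $\gamma$ be any
path in $\C\setminus\{0,1\}$ from $0$ to $0$ or $1$, and let $L_\gamma(u)$ be
the regularized integral of $u$ along it. We prove (see Theorem~\ref{thm:all}
of Section~\ref{sect:comb}) that there are finitely many integers $n_j$ and
paths $\gamma_j',\gamma_j''$, depending only on $\gamma$, such that
\begin{equation}\label{allpaths}
 L_\gamma(u\diamond v)=(2\pi i)^2\sum_j n_j\,L_{\gamma_j'}(u)\,L_{\gamma_j''}(v)
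\end{equation}
whenever neither $u$ nor $v$ is a power of $x_1$. Now let $\gamma_k$ be the
spiral which traverses the segment $k$ times, alternately forwards and
backwards, and makes one positive turn about the endpoint between consecutive
traversals. Write $L_k=L_{\gamma_k}$. Then (see Theorem~\ref{thm:spiral} of
Section~\ref{sect:comb}) for the same $u$ and $v$,
\begin{equation}\label{spiral}
 \sum_{k\ge1}L_k(u\diamond v)\,t^k=(2\pi i)^2\,\frac{1+t^2}{1-t^2}
 \Big(\sum_{k\ge1}L_k(u)\,t^k\Big)\Big(\sum_{k\ge1}L_k(v)\,t^k\Big).
\end{equation}
Powers of $x_1$ contribute explicit extra terms, which we also determine.

The coefficient of $t$ in~\eqref{spiral} is~\eqref{HSid}, of which we obtain a
new proof. The coefficient of $t^2$ is
\begin{equation}\label{loop}
 L_2(u\diamond v)=(2\pi i)^2L(u)L(v).
\end{equation}
The path $\gamma_2$ is the loop that defines Hirose's refined symmetric
multiple zeta values~\cite{Hi1}. Hirose and Sato also treat this closed-path
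problem. They prove a theorem about it and pose a conjecture on numerical
evidence \cite[Conjecture~54]{HS}. Theorem~\ref{thm:spiral} evaluates
$L_2(u\diamond v)$ for every pair of words; we state it in our own
normalization, and have not compared this term by term with theirs. We know of
no earlier result for $k\ge3$ or for general paths.

Each spiral has its own version of~\eqref{BB} and~\eqref{CI}. For odd $k$ we
form an explicit polynomial $Z_k(\vec s)$ in integrals along
$\gamma_1,\dots,\gamma_k$, with $Z_1=Z$, and show (see
Corollary~\ref{cor:Z} of Section~\ref{sect:cycle}) that
\begin{equation}\label{CIk}
 \sum_{j=0}^{2n}Z_k(m_j,\dots,m_{2n},m_0,\dots,m_{j-1})
 =\frac{k^{2m+1}\pi^{2m}}{(2m+1)!}.
\end{equation}
The case $k=2$ of the underlying theorem is a cyclic insertion identity for
symmetric multiple zeta values (Corollary~\ref{cor:S}), valid exactly and not
only modulo $\pi^2$. All these results hold motivically. They do not address
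the converse problem, discussed in~\cite{HS}, of listing the individual
multiple zeta values that are rational multiples of powers of $\pi$.

The paper is arranged as follows. Section~\ref{sect:int} collects the integrals
along a path into a series in two non-commuting variables.
Section~\ref{sect:alg} contains the central step, which is that a certain
linear fractional transform of this series is a Lie exponential. Expanding the
transform gives~\eqref{allpaths} and~\eqref{spiral} in
Section~\ref{sect:comb}, and taking its logarithm gives the cyclic sums in
Section~\ref{sect:cycle}.

\section{Iterated Integrals}\label{sect:int}

A \emph{path} will mean a homotopy class of paths in $\C\setminus\{0,1\}$
between Deligne's tangential base points~\cite{Del}, with tangent vector $1$
at $0$ and $-1$ at $1$. Paths are composed from left to right. They are
generated by the segment $\delta$ from $0$ to $1$ and the small positive loops
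$\lambda_0,\lambda_1$ about $0$ and $1$. We write $\lambda$ for whichever loop
is based at the point in question. Thus
\[
 \gamma_1=\delta,\quad \gamma_2=\delta\lambda_1\delta^{-1},\quad
 \gamma_3=\delta\lambda_1\delta^{-1}\lambda_0\delta,\quad\dots.
\]
If $\gamma$ runs from $a_0$ to $a_{n+1}$ and $a_1,\dots,a_n\in\{0,1\}$, let
$I_\gamma(a_0;a_1,\dots,a_n;a_{n+1})$ be the regularized iterated integral
along $\gamma$ of $dx/(x-a_1),\dots,dx/(x-a_n)$, the first form being nearest
the start. In particular,
\begin{equation}\label{kont}
 \z(s_1,\dots,s_r)=(-1)^rI_\delta(0;1,\{0\}^{s_r-1},\dots,1,\{0\}^{s_1-1};1),
\end{equation}
and for $s_1=1$ this defines the shuffle-regularized value.

Let $T$ and $N$ be non-commuting indeterminates. Put $\tau(a,b)=N$ if $a=b$
and $\tau(a,b)=T$ otherwise, and define
\[
 B_\gamma:=\sum_{n\ge0}\;\sum_{a_1,\dots,a_n}
 I_\gamma(a_0;a_1,\dots,a_n;a_{n+1})\,
 \tau(a_0,a_1)\tau(a_1,a_2)\cdots\tau(a_n,a_{n+1}),\qquad B:=B_\delta.
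\]
A trivial path has series $N$. The substitution $x\mapsto1-x$ shows that
$B_{\delta^{-1}}=B$. The evaluation $\z(\{2\}^m)=\pi^{2m}/(2m+1)!$ says that
$B$ reduces to $\sin(\pi T)/\pi$ when $N=0$. Throughout, we write
\[
 \mu:=2\pi i,\qquad q:=e^{\mu N},\qquad \kappa:=(q-1)/N,\qquad \beta:=B\kappa.
\]

\begin{proposition}\label{prop:chen}
If $\gamma$ ends where $\gamma'$ begins, then
$B_{\gamma\lambda\gamma'}=B_{\gamma\gamma'}+B_\gamma\,\kappa\,B_{\gamma'}$.
In particular, $B_{\gamma\lambda}=B_\gamma q$.
\end{proposition}

\begin{proof}
Apply Chen's formula for a composite path~\cite{Chen}. The terms in which no
form is integrated along $\lambda=\lambda_a$ add up to $B_{\gamma\gamma'}$. If
$n\ge1$ forms are integrated along $\lambda_a$, the integral vanishes unless
they all equal $dx/(x-a)$, and then it is $\mu^n/n!$. These $n$ equal letters
contribute $N^{n-1}$ to the monomial, and
$\sum_{n\ge1}\mu^nN^{n-1}/n!=\kappa$.
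\end{proof}

\begin{proposition}\label{prop:spiral}
Let $B_k:=B_{\gamma_k}$ and $D:=1-t\beta-t^2q$. Then
\[
 1+\sum_{k\ge1}B_k\kappa\,t^k=(1-t^2)D^{-1}.
\]
\end{proposition}

\begin{proof}
Deleting the last loop from $\gamma_{k+1}$ leaves the trivial path if $k=1$
and $\gamma_{k-1}\lambda$ if $k\ge2$. By Proposition~\ref{prop:chen}, the
series $c_k=B_k\kappa$ therefore satisfy $c_1=\beta$, $c_2=q-1+\beta^2$ and
$c_{k+1}=c_k\beta+c_{k-1}q$ for $k\ge2$. This says that
$(1+\sum_kc_kt^k)D=1-t^2$.
\end{proof}

Following Charlton~\cite{Ch}, cut the sequence $(a_0,\dots,a_{n+1})$ between
every two equal neighbours, and let $l_1,\dots,l_d$ be the lengths of the
resulting \emph{blocks}. The monomial attached to the sequence, multiplied on
the right by $N$, is
\[
 X_{l_1}\cdots X_{l_d},\qquad X_l:=T^{l-1}N.
\]
The $X_l$ freely generate the algebra $\cW$ of those series in $T$ and $N$
whose non-constant monomials all end in $N$. For $\Theta\in\cW$ and a word
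$u=x_{l_1}\cdots x_{l_d}$, let $\langle\Theta,u\rangle$ be the coefficient of
$X_{l_1}\cdots X_{l_d}$ in $\Theta$, extended linearly in $u$. We use the
regularization of Hirose and Sato~\cite{HS}.

\begin{definition}
Put $\Gamma_\pm:=\exp\sum_{n\ge2}\z(n)(\mp N)^n/n$. For a path $\gamma$
starting at $0$, let
\[
 B_\gamma^\sharp:=\Gamma_+^{-2}B_\gamma\Gamma_-^{-2},\qquad
 L_\gamma(u):=\langle B_\gamma^\sharp N,u\rangle,\qquad L:=L_\delta.
\]
\end{definition}

If $l_1,l_d\ge2$, the factors $\Gamma_\pm$ have no effect. Then $L_\gamma(u)$
is the convergent integral along $\gamma$ with blocks $l_1,\dots,l_d$, or zero
if that sequence does not end at the endpoint of $\gamma$. For instance,
\eqref{kont} gives
\begin{equation}\label{Zblock}
 Z(\vec s)=(-1)^mL(x_{2m_{2n}+2}\cdots x_{2m_1+2}\,x_{2m_0+2}).
\end{equation}
We record two consequences of $\Gamma_+\Gamma_-=\pi N/\sin\pi N$:
\begin{equation}\label{gam}
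 \kappa=\frac{\mu q^{1/2}}{\Gamma_+\Gamma_-},\qquad
 \Gamma_+^{-2}\,B_\gamma\kappa\,(1-q^{-1})\,\Gamma_+^2=\mu^2B_\gamma^\sharp N.
\end{equation}

\section{The Block Shuffle Algebra}\label{sect:alg}

The block shuffle product of~\cite{HS} is the bilinear product on
$\Q\langle x_1,x_2,\dots\rangle$ with unit the empty word and with
\begin{equation}\label{diamond}
 x_au\diamond x_bv=x_a(u\diamond x_bv)+x_b(x_au\diamond v)-S_{a+b}(u\diamond v),
\end{equation}
where the linear map $S_j$ is given by $S_j(x_lw)=x_{j+l}w$ and $S_j(1)=0$.

\subsection{Group-Like Elements}\label{sect:group}

Put $X(r):=\sum_{l\ge1}X_lr^l$. Let $\Delta:\cW\to\cW\,\widehat\otimes\,\cW$
be the continuous algebra homomorphism defined by
\[
 \Delta X(r)=\frac{X(r)\otimes1+1\otimes X(r)}{1+X(r)\otimes X(r)}.
\]
Written as $\Delta X=X\otimes1+1\otimes X-(X\otimes X)\Delta X$, this is the
transpose of the recursion~\eqref{diamond}. Hence
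\[
 \langle\Delta\Theta,u\otimes v\rangle=\langle\Theta,u\diamond v\rangle.
\]
This link between $\diamond$ and the addition law of the hyperbolic tangent is
worked out by Keilthy~\cite{Ke2}.

Call $\Theta\in\cW$ \emph{group-like} if it has constant term $1$ and
$\Delta\Theta=\Theta\otimes\Theta$. Equivalently, $\log\Theta$ is primitive,
so that $\Theta$ is a Lie exponential in the sense of Ree~\cite{Ree}.
Products, inverses and coefficientwise limits of group-like elements are
group-like.

\begin{example}\label{ex:N}
The element $N=X_1$ is primitive, so $e^{cN}$ is group-like for every scalar
$c$.
\end{example}

\begin{example}\label{ex:R}
The definition of $\Delta$ shows that $\rho(r):=(1-X(r))^{-1}(1+X(r))$ is
group-like. Let $\iota$ be the automorphism $T\mapsto-T$, $N\mapsto N$, and
for $\xi\ne0$ put
\[
 R(\xi):=(\xi+T-N)^{-1}(\xi+T+N).
\]
Since $(\xi\pm T)^{-1}N=\mp X(\mp1/\xi)$, we have $R(\xi)=\rho(-1/\xi)^{-1}$
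and $\iota R(\xi)=\rho(1/\xi)$. Both are therefore group-like.
\end{example}

\subsection{A Lie Exponential}\label{sect:lie}

For scalars $y$ and $z$, define
\begin{equation}\label{Psi}
 \Psi:=U^{-1}(K-yN)^{-1}(K+yN)\,U,\qquad
 K:=\pi N\cot\pi N+zB,\qquad U:=\Gamma_+/\Gamma_-.
\end{equation}
Since $\Psi=1+2yU^{-1}(K-yN)^{-1}UN$, we have $\Psi\in\cW$.

\begin{theorem}\label{thm:lie}
If $0<\xi<1$, $y=\pi\cot\pi\xi$ and $z=\pi/\sin\pi\xi$, then $\Psi$ is
group-like.
\end{theorem}

We shall exhibit $\Psi$ as a limit of products of the elements in
Examples~\ref{ex:N} and~\ref{ex:R}. The coefficients of such a product are
alternating relatives of the multitangent functions~\cite{Bou}, which
Hirose~\cite{Hi2} has related to symmetric multiple zeta values. The passage
from $B$ to the product is made by a connected sum in the manner of Seki and
Yamamoto~\cite{SY}. Its kernel interpolates the quotient of binomial
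coefficients used in \cite{HHT,Zhao} for the two-one formula; see
also~\cite{HS2} for a link between that formula and Zagier's evaluation of
$\z(\{2\}^a,3,\{2\}^b)$.

The proof needs three lemmas. Estimates are understood coefficient by
coefficient, and $O^*(m^{-a})$ means $O(m^{-a}(\log m)^j)$ for some $j$
depending on the coefficient. A holomorphic function of $m+N$ is defined by
its Taylor series at $m$.

Define series $f_0(m),f_1(m)$ and $g(m):=-(m+N)f_1(m)$ by $f_0(0)=1$,
$f_1(0)=0$ and
\begin{align}
 (m+N)f_0(m)&=f_0(m)N+f_1(m)T,\label{rec0}\\
 g(m+1)-g(m)&=f_0(m)T+f_1(m)N\label{rec1}
\end{align}
for $m\ge0$. These equations have a unique solution, because $m+N$ and the
operator $m+\operatorname{ad}N$ are invertible for $m\ge1$. Note that $\iota$
fixes $f_0(m)$ and changes the sign of $f_1(m)$ and $g(m)$.

\begin{lemma}\label{lem:coef}
As $m\to\infty$, we have $f_0(m)=O^*(m^{-2})$ and
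\[
 g(m)=B\,\Gamma(1-N)^{-1}m^{-N}+O^*(m^{-1}).
\]
\end{lemma}

\begin{proof}
Suppose that the components of $g(m)$ of degree less than $n$ are $O^*(1)$.
Then those of $f_1(m)$ are $O^*(m^{-1})$, and by~\eqref{rec0} those of
$f_0(m)$ are $O^*(m^{-2})$. Summing~\eqref{rec1} shows that the component of
$g(m)$ of degree $n$ is $O^*(1)$. By induction these bounds hold in all
degrees. Now~\eqref{rec1} reads $g(m+1)=g(m)(1-N/m)+O^*(m^{-2})$, so
$g(m)m^N$ has increments $O^*(m^{-2})$. Thus $g(m)=Cm^{-N}+O^*(m^{-1})$ for
some series $C$.

To identify $C$, put $F_j(x):=x^N\sum_{m\ge0}f_j(m)x^m$ for $0<x<1$. The
recurrences say that
\[
 xF_0'=F_0N+F_1T,\qquad (x-1)F_1'=F_0T+F_1N,
\]
and $(F_0,F_1)=(x^N,0)+o(1)$ as $x\to0^+$. By induction on the degree, these
conditions have only one solution. They are satisfied if $F_j$ is taken to be
the sum of
\[
 I(0;a_1,\dots,a_n;x)\,\tau(a_0,a_1)\cdots\tau(a_{n-1},a_n)
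\]
over all $n\ge0$ and all sequences with $a_0=0$ and $a_n=j$. Consequently, as
$x\to1^-$, each coefficient of $F_0T+F_1N$ is a polynomial in $\log(1-x)$ plus
$o(1)$, and the constant terms of these polynomials form the series $B$.

On the other hand, the coefficient of $x^m$ in $\Gamma(1-N)(1-x)^{N-1}$ is
$m^{-N}+O^*(m^{-1})$. Hence
\[
 F_0T+F_1N=(1-x)\,x^N\sum_{m\ge0}g(m+1)x^m=C\,\Gamma(1-N)(1-x)^N+o(1),
\]
and $B=C\,\Gamma(1-N)$.
\end{proof}

For real $\xi$ and $\operatorname{Re}s>-1$, let
\begin{equation}\label{conn}
 c(s,\xi):=\frac{\Gamma(s+1)^2}{\Gamma(s+1-\xi)\,\Gamma(s+1+\xi)}
 =\prod_{j\ge1}\Big(1-\frac{\xi^2}{(s+j)^2}\Big),
\end{equation}
and define
\begin{align*}
 h(\xi)&:=c(N,\xi)+\sum_{m\ge1}c(m+N,\xi)\big(f_0(m)+\xi\,(m+N)^{-2}g(m)\big),\\
 e(\xi)&:=h(\xi)(\xi+T+N).
\end{align*}
The series converges absolutely by Lemma~\ref{lem:coef}. Since $c$ is even in
$\xi$, we have $\iota h(\xi)=h(-\xi)$.

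\begin{lemma}\label{lem:func}
For real $\xi$ we have $e(\xi)=e(1-\xi)$. If $\xi>0$, then
\[
 e(\xi)=e(\xi+2)\cdot\iota R(\xi+1)\cdot R(\xi).
\]
\end{lemma}

\begin{proof}
Write $s=m+N$, and put
\[
 p(s):=\frac{\Gamma(s+1)^2}{\Gamma(s+2-\xi)\,\Gamma(s+1+\xi)},\qquad
 V:=\sum_{m\ge0}p(s)\big(f_0(m)+f_1(m)\big).
\]
The sum converges because $p(s)=O(1/m)$, and it is unchanged by
$\xi\mapsto1-\xi$. Adding~\eqref{rec0} and~\eqref{rec1} gives
\[
 \big(f_0(m)+f_1(m)\big)(T+N)=sf_0(m)+g(m+1)-g(m).
\]
We sum by parts. There are no boundary terms, since $g(0)=0$ and
$p(s)g(m+1)\to0$. Thus
\[
 V(T+N+1-\xi)=\sum_{m\ge0}(s+1-\xi)p(s)f_0(m)
 +\sum_{m\ge1}\Big[p(s-1)-p(s)+\frac{\xi-1}{s}\,p(s)\Big]g(m).
\]
Now $(s+1-\xi)p(s)=c(s,\xi)$ and $p(s-1)=(s+\xi)c(s,\xi)/s^2$. The bracket is
therefore $\xi c(s,\xi)/s^2$, and the right-hand side is $h(\xi)$. It follows
that
\[
 e(\xi)=V\,(T+N+1-\xi)(T+N+\xi),
\]
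which is invariant under $\xi\mapsto1-\xi$.

In particular, $\iota e(\xi+1)=\iota e(-\xi)=-h(\xi)(\xi+T-N)$. For $\xi>0$
this gives $e(\xi)=-\iota e(\xi+1)\cdot R(\xi)$. Applying this relation twice
proves the second assertion.
\end{proof}

\begin{lemma}\label{lem:asym}
As $\xi\to+\infty$, we have $e(\xi)=\Omega(\xi)\,\xi^{-2N}+O^*(\xi^{-1/2})$,
where
\[
 \Omega(\xi):=\Gamma(1+N)^2\,\frac{\sin\pi(\xi-N)}{\pi}
 +B\,\frac{\Gamma(1+N)}{\Gamma(1-N)}.
\]
\end{lemma}

\begin{proof}
It is enough to prove the same formula for $\xi h(\xi)$. Let
$M=\lceil\xi^{3/2}\rceil$. We first estimate $c(s,\xi)$ for $s=m+\nu$,
uniformly in complex $\nu$ with $|\nu|\le1/4$.

For $m\ge M$, the product in~\eqref{conn} gives
$\log c=-\xi^2/m+O(\xi^2/m^2+\xi^4/m^3)$, whence
\begin{equation}\label{big}
 c(s,\xi)=e^{-\xi^2/m}\big(1+O(\xi^{-1/2})\big)\qquad(m\ge M).
\end{equation}
The reflection formula gives
\begin{equation}\label{refl}
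 c(s,\xi)=\Gamma(s+1)^2\,\frac{\sin\pi(\xi-s)}{\pi}\,
 \frac{\Gamma(\xi-s)}{\Gamma(\xi+s+1)},
\end{equation}
so $c(1+\nu,\xi)=O(\xi^{-5/2})$ by Stirling's formula. Next,
$c(s-1,\xi)=(1-\xi^2/s^2)c(s,\xi)$, and $|1-\xi^2/s^2|\ge1$ exactly when
$\operatorname{Re}(s^2)\le\xi^2/2$. As $\operatorname{Re}(s^2)$ increases with
$m$, the sequence $|c(m+\nu,\xi)|$ is first non-increasing and then
non-decreasing. Its maximum on $1\le m\le M$ is thus attained at an endpoint,
and
\begin{equation}\label{small}
 c(s,\xi)=O(\xi^{-5/2})\qquad(1\le m\le M).
\end{equation}
By Cauchy's estimates, \eqref{big} and~\eqref{small} remain true for $s=m+N$.

Now consider the terms of $\xi h(\xi)$. By~\eqref{refl} and Stirling's
formula, the first is
\[
 \Gamma(1+N)^2\,\pi^{-1}\sin\pi(\xi-N)\;\xi^{-2N}+O^*(\xi^{-1}).
\]
By~\eqref{small} and Lemma~\ref{lem:coef}, the terms with $1\le m\le M$
contribute $O(\xi^{-1/2})$ in total. By~\eqref{big} and Lemma~\ref{lem:coef},
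a term with $m>M$ equals
\[
 \frac{\xi^2}{m^2}\,e^{-\xi^2/m}
 \Big(B\,\Gamma(1-N)^{-1}m^{-N}+O\big(\xi^{-1/2}\log^jm\big)\Big).
\]
The function $\xi^2x^{-2}e^{-\xi^2/x}\log^jx$ has total variation
$O^*(\xi^{-2})$ on $(0,\infty)$. Its absolute value has integral $O^*(1)$ over
$(0,\infty)$, and exponentially small integral over $(0,M)$. Hence the terms
with $m>M$ add up to
\[
 B\,\Gamma(1-N)^{-1}\int_0^\infty\frac{\xi^2}{x^2}\,e^{-\xi^2/x}x^{-N}\,dx
 +O^*(\xi^{-1/2}).
\]
The substitution $x=\xi^2/r$ shows that the integral is
$\Gamma(1+N)\,\xi^{-2N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Fix $0<\xi<1$. The series $e(\xi)=e(1-\xi)$ has constant term
$\sin(\pi\xi)/\pi$ and so is invertible. By Lemma~\ref{lem:func} and
Example~\ref{ex:R}, for each integer $n\ge1$ there are group-like elements
$G_n,G_n'$ with
\[
 e(\xi+2n)\,G_n=e(\xi)=e(1-\xi)=e(1-\xi+2n)\,G_n'.
\]
By Example~\ref{ex:N}, the element
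\[
 (2n)^{-2N}e(\xi+2n)^{-1}e(1-\xi+2n)\,(2n)^{2N}
 =(2n)^{-2N}G_n(G_n')^{-1}(2n)^{2N}
\]
is group-like. Since $\Omega$ has period $2$, Lemma~\ref{lem:asym} shows that
this element tends to $\Omega(\xi)^{-1}\Omega(1-\xi)$ as $n\to\infty$.

Finally, $\Gamma(1+N)\Gamma(1-N)=\pi N/\sin\pi N$ and
$\Gamma(1+N)/\Gamma(1-N)=Ue^{-2\gamma_EN}$, where $\gamma_E$ is Euler's
constant. Therefore
\[
 z\,\Omega(\xi)=(K-yN)\,Ue^{-2\gamma_EN},\qquad
 z\,\Omega(1-\xi)=(K+yN)\,Ue^{-2\gamma_EN}.
\]
So $e^{2\gamma_EN}\Psi e^{-2\gamma_EN}$ is group-like, and hence so is $\Psi$.
\end{proof}

\subsection{The Motivic Lift}\label{sect:mot}

Let $\cH=\bigoplus_j\cH_j$ be Brown's graded algebra of motivic multiple zeta
values~\cite{Br}, with its period homomorphism to the real numbers. We have
$\cH_0=\Q$ and $\cH_1=0$. Write $\pi^2$ for $6\z^\mot(2)$, put
$\cA=\cH/\pi^2\cH$, and mark images in $\cA$ by a superscript $\dr$. We use
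the following facts from \cite[Sections~2 and~3]{Br}.

\begin{enumerate}
\item[(a)] There is a graded multiplicative coaction
$\nabla:\cH\to\cA\otimes\cH$, given by Goncharov's formula~\cite{Gon}:
\[
 \nabla I^\mot(a_0;\dots;a_{n+1})=\sum_{0=i_0<\cdots<i_{r+1}=n+1}\;
 \prod_{p=0}^rI^\dr(a_{i_p};a_{i_p+1},\dots;a_{i_{p+1}})\otimes
 I^\mot(a_0;a_{i_1},\dots,a_{i_r};a_{n+1}).
\]
Here an integral of at least one form between equal endpoints is zero, and the
integrals are invariant under replacing every $a_j$ by $1-a_j$.
\item[(b)] The values $\z^\mot(2n)$ and $\z^\mot(\{2\}^n)$ are the usual
rational multiples of $\pi^{2n}$, and $\nabla\pi^2=1\otimes\pi^2$. For odd
$n\ge3$ we have $\nabla\z^\mot(n)=1\otimes\z^\mot(n)+\z^\dr(n)\otimes1$.
\item[(c)] If $j\ge2$, $\eta\in\cH_j$ and
$\nabla\eta-1\otimes\eta\in\cA_j\otimes1$, then $\eta\in\Q\,\z^\mot(j)$
\cite[Theorem~3.3]{Br}.
\end{enumerate}

From now on, $B$ and $\Gamma_\pm$ are formed with motivic coefficients.

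\begin{theorem}\label{thm:mot}
The series $\Psi$ of~\eqref{Psi} is group-like over the ring
$\cR:=\cH[y,z]/(z^2-y^2-\pi^2)$.
\end{theorem}

\begin{proof}
We follow Brown's method of lifting a numerical identity by means of~(c). The
ring $\cR$ is free over $\cH$ on the elements $y^i$ and $y^iz$, $i\ge0$. Give
$y$ and $z$ weight $1$, and let $\nabla$ fix them. Expand each coefficient of
\[
 E:=\Delta\Psi-\Psi\otimes\Psi
\]
in this basis, and call the resulting elements of $\cH$ the \emph{coordinates}
of $E$. They are homogeneous, since a monomial of degree $n$ in $\Psi$ has a
coefficient of weight $n$. The functions $y^i$ and $y^iz$ of $\xi$ in
Theorem~\ref{thm:lie} are linearly independent, so every coordinate has period
zero.

Let $\theta$ be the continuous $\cA$-algebra endomorphism defined by
\[
 \theta(T)=(U^\dr)^{-1}B^\dr U^\dr,\qquad\theta(N)=N.
\]
It preserves $\cW$ and is the identity modulo $\cA_{>0}$. In~(a), a step of
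the subsequence between unequal letters is filled in by an arbitrary term of
$B^\dr$, while a step between equal letters cannot be filled in. Thus
$\nabla B=B(B^\dr,N)$, the result of substituting $B^\dr$ for $T$. Also
$U=\exp\big(-2\sum_{n\ge3\text{ odd}}\z^\mot(n)N^n/n\big)$, so
$\nabla U=U^\dr U$ by~(b). Hence
\begin{equation}\label{coact}
 \nabla\Psi=\theta(\Psi).
\end{equation}
Moreover, the homomorphism $\cR\to\cA[y]$ with $z\mapsto y$ sends $K$ to
$1+yB^\dr$. It therefore sends $\Psi$ to $\theta\big(\rho(-y)^{-1}\big)$, by
Example~\ref{ex:R}.

Suppose that all coordinates of weight less than $j$ vanish. Then
$\theta(\rho(-y)^{-1})$ is group-like modulo $\cA_{\ge j}$. The series
$\rho(-y)^{-1}$ is itself group-like, and its coefficients as a series in $y$
generate $\cW$ topologically. It follows that
$\Delta\theta\equiv(\theta\otimes\theta)\Delta$ modulo $\cA_{\ge j}$.
By~\eqref{coact},
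\[
 \nabla E=\Delta\theta\Psi-\theta\Psi\otimes\theta\Psi
 \equiv(\theta\otimes\theta)E\pmod{\cA_{\ge j}\otimes\cR}.
\]
Let $\eta$ be a coordinate of weight $j$. The corresponding coordinate on the
left is $\nabla\eta$. On the right it is $1\otimes\eta$ plus multiples of
coordinates of smaller weight, and these vanish. So
$\nabla\eta-1\otimes\eta\in\cA_j\otimes1$. If $j\ge2$, then $\eta$ is a
rational multiple of $\z^\mot(j)$ by~(c); if $j\le1$, it is rational. Since
its period is zero, $\eta=0$. Induction on $j$ gives $E=0$.
\end{proof}

In the remaining sections the coefficients lie in $\cP:=\cH[\mu,\mu^{-1}]$,
where $\mu^2=-4\pi^2$. Motivic integrals along arbitrary paths are obtained
from those along $\delta$ by Chen's formula, so Section~\ref{sect:int} applies
unchanged. The period map, with $\mu\mapsto2\pi i$, turns each identity below
into an identity of complex numbers.

\section{Combinatorics of Block Shuffle Products}\label{sect:comb}

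We now expand $\Psi$ in a parameter $t$ which counts traversals of the
segment. Put $\phi:=(1+t^2)/(1-t^2)$.

\begin{proposition}\label{prop:chi}
The following series is group-like:
\begin{align}
 \chi&:=\Gamma_+^{-2}\big(q^{-1}+(1+t^2)D^{-1}(1-q^{-1})\big)\Gamma_+^2\label{chi1}\\
 &\phantom{:}=q^{-1}+\phi\,(1-q^{-1})+\mu^2\phi\sum_{k\ge1}B_k^\sharp N\,t^k.\label{chi2}
\end{align}
\end{proposition}

\begin{proof}
The two expressions agree by Proposition~\ref{prop:spiral} and~\eqref{gam}.
The values $y=\mu\phi/2$ and $z=-\mu t/(1-t^2)$ satisfy $z^2-y^2=\pi^2$, and
so define a homomorphism $\cR\to\cP[[t]]$. (Analytically, $t=-e^{-\pi i\xi}$.)
Since $\kappa\cdot\pi N\cot\pi N=\mu(q+1)/2$, we find that
\[
 (K-yN)\kappa=\frac{\mu D}{1-t^2},\qquad
 (K+yN)\kappa=\frac{\mu\big(D+(1+t^2)(q-1)\big)}{1-t^2}.
\]
By~\eqref{gam}, $U^{-1}\kappa=\mu q^{1/2}\Gamma_+^{-2}$. Therefore
\[
 \Psi=q^{1/2}\,\Gamma_+^{-2}\big(1+(1+t^2)D^{-1}(q-1)\big)\Gamma_+^2\,q^{-1/2}.
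\]
Thus $\chi=q^{-1/2}\Psi q^{-1/2}$, which is group-like by
Theorem~\ref{thm:mot} and Example~\ref{ex:N}.
\end{proof}

Write $\cL(u):=\sum_{k\ge1}L_k(u)t^k$ and
$\epsilon(u):=\langle q^{-1},u\rangle$. Thus $\epsilon(x_1^j)=(-\mu)^j/j!$, and
$\epsilon$ vanishes on all other words.

\begin{theorem}\label{thm:spiral}
For all non-empty words $u$ and $v$,
\[
 (1-t^2)\,\cL(u\diamond v)=\mu^2(1+t^2)\,\cL(u)\cL(v)
 -2t^2\big(\epsilon(u)\cL(v)+\cL(u)\epsilon(v)\big)
 +2\mu^{-2}t^2\epsilon(u)\epsilon(v).
\]
\end{theorem}

\begin{proof}
By~\eqref{chi2}, we have
$\langle\chi,w\rangle=(1-\phi)\epsilon(w)+\mu^2\phi\,\cL(w)$ for every
non-empty word $w$. Substitute this into
$\langle\chi,u\diamond v\rangle=\langle\chi,u\rangle\langle\chi,v\rangle$, use
$\epsilon(u\diamond v)=\epsilon(u)\epsilon(v)$, and multiply by
$(1-t^2)/(\mu^2\phi)$.
\end{proof}

If neither word is a power of $x_1$, this is~\eqref{spiral}. The first two
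coefficients deserve to be stated without that restriction.

\begin{corollary}
For all non-empty words $u$ and $v$,
\[
 L(u\diamond v)=0,\qquad
 L_2(u\diamond v)=\mu^2L(u)L(v)+2\mu^{-2}\epsilon(u)\epsilon(v).
\]
\end{corollary}

The first formula is the theorem of Hirose and Sato in its full, regularized
and motivic, form \cite[Theorem~10]{HS}.

We pass to arbitrary paths by showing that the spirals generate them all. The
resulting structure resembles the Betti harmonic coproduct that Enriquez and
Furusho~\cite{EF} attach to the double shuffle relations.

\begin{theorem}\label{thm:all}
For every path $\gamma$ starting at $0$, there are finitely many integers
$n_j$ and paths $\gamma_j',\gamma_j''$ starting at $0$ such that
\[
 L_\gamma(u\diamond v)=\mu^2\sum_jn_j\,L_{\gamma_j'}(u)\,L_{\gamma_j''}(v)
\]
for all non-empty words $u,v$, neither of which is a power of $x_1$.
\end{theorem}

\begin{proof}
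Let $\mathcal C$ be the ring generated over $\Z$ by $\beta$, $q$ and $q^{-1}$.
Let $J$ be the $\Z$-span of the series $B_\gamma\kappa$, for all paths
$\gamma$ starting at $0$. We claim that $\mathcal C=\Z+J$. If $\delta'$
denotes the segment leaving the endpoint of $\gamma$, then
Proposition~\ref{prop:chen} gives
\[
 B_{\gamma\lambda^{\pm1}}\kappa=(B_\gamma\kappa)\,q^{\pm1},\qquad
 B_{\gamma\lambda\delta'}\kappa-B_{\gamma\delta'}\kappa=(B_\gamma\kappa)\,\beta.
\]
The trivial path and $\delta$ yield $q-1$ and $\beta$. These rules allow us to
remove the loops before and after the last segment of a path, after which that
segment cancels the preceding one, if there is one. Induction on the number of
segments shows that $J\subseteq\mathcal C$. The same rules show that $\Z+J$ is
stable under right multiplication by $\beta$ and $q^{\pm1}$. This proves the
claim.

Now let $\mathcal D:=\Z+\mathcal C\,(1-q^{-1})$, a subring of $\mathcal C$
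containing $q^{\pm1}$. For $k\ge1$, the coefficient of $t^k$ in
$\Gamma_+^2\chi\Gamma_+^{-2}$ is, by~\eqref{chi1},
\begin{equation}\label{lead}
 \big(\beta^k+\text{terms with fewer factors }\beta\big)(1-q^{-1}).
\end{equation}
These coefficients, together with $q^{\pm1}$, generate $\mathcal D$. To see
this, we show by induction on $k$ that the ring they generate contains
\[
 q^{r_0}\beta q^{r_1}\cdots\beta q^{r_k}(1-q^{-1})
\]
for all integers $r_0,\dots,r_k$. The case $k=0$ is clear. For $k\ge1$, the
outer powers of $q$ can be factored out. As $q^r-1$ is divisible by $1-q^{-1}$
in $\Z[q^{\pm1}]$, replacing an inner power of $q$ by $1$ changes the element
by a sum of products of two elements of the same shape, each with fewer than
$k$ factors $\beta$. We are reduced to $\beta^k(1-q^{-1})$, which is covered
by~\eqref{lead}.

Hence the ring $\mathcal B:=\Gamma_+^{-2}\mathcal D\,\Gamma_+^2$ is generated
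by $q^{\pm1}$ and the coefficients $\chi_k$ of $\chi=\sum_k\chi_kt^k$. We have
$\Delta q^{\pm1}=q^{\pm1}\otimes q^{\pm1}$ and
$\Delta\chi_k=\sum_i\chi_i\otimes\chi_{k-i}$. So $\Delta$ maps each element of
$\mathcal B$ to a finite sum of tensors of elements of $\mathcal B$. By the
claim and~\eqref{gam}, $\mathcal B$ is the $\Z$-span of $1$, $q^{-1}$ and the
series $\mu^2B_\gamma^\sharp N$. Expand $\Delta(\mu^2B_\gamma^\sharp N)$
accordingly and pair it with $u\otimes v$. The terms containing $1$ or
$q^{-1}$ as a factor give zero, and division by $\mu^2$ finishes the proof.
\end{proof}

\section{Cyclic Sums in the Block Shuffle Algebra}\label{sect:cycle}

It remains to derive~\eqref{CIk}. The series $\chi$ equals $1$ at $t=0$, so we
may define linear functionals $\Lambda_k$ by
\[
 \sum_{k\ge1}\Lambda_k(u)\,t^k:=\mu^{-2}\langle\log\chi,u\rangle.
\]
If the letter $x_1$ does not occur in $u$, then~\eqref{chi2} gives
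\[
 \sum_{k\ge1}\Lambda_k(u)\,t^k=\sum_{j\ge1}\frac{(-\mu^2)^{j-1}\phi^j}{j}
 \sum_{u=u_1\cdots u_j}\cL(u_1)\cdots\cL(u_j),
\]
where the inner sum is over factorizations into non-empty words. Put
$(F*G)(u):=\sum_{u=u'u''}F(u')G(u'')$. On words without $x_1$ we then have
\begin{gather*}
 \Lambda_1=L,\qquad \Lambda_2=L_2-\tfrac12\mu^2L*L,\\
 \Lambda_3=L_3+2L-\tfrac12\mu^2(L*L_2+L_2*L)+\tfrac13\mu^4L*L*L.
\end{gather*}

\begin{theorem}\label{thm:cyc}
Let $k\ge1$. Then $\Lambda_k(u\diamond v)=0$ for all non-empty words $u,v$.
For all positive integers $l_1,\dots,l_d$, with sum $l$,
\[
 \sum_{j=1}^d\Lambda_k(x_{l_j}\cdots x_{l_d}\,x_{l_1}\cdots x_{l_{j-1}})=
 \begin{cases}
 \dfrac{k^{l-1}(\pi i)^{l-2}}{(l-1)!}&\text{if $d$ and $k+l$ are both odd},\\[2ex]
 0&\text{otherwise}.
 \end{cases}
\]
\end{theorem}

Guided by~\eqref{Zblock}, define for odd $k$
\[
 Z_k(\vec s):=(-1)^m\Lambda_k(x_{2m_{2n}+2}\cdots x_{2m_1+2}\,x_{2m_0+2}),
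\]
so that $Z_1=Z$. Taking $d=2n+1$ and $l=2m+2$ in Theorem~\ref{thm:cyc}, and
then summing over the $\binom m{2n}$ vectors $\vec s$, we obtain the following
result.

\begin{corollary}\label{cor:Z}
For every odd $k\ge1$ and all $m\ge2n\ge0$, the identity~\eqref{CIk} holds, and
\[
 \sum_{\vec s\in C_{2n+1}(m-2n)}Z_k(\vec s)
 =k^{2m+1}\,\frac{2\pi^{2m}}{(2m+2)!}\binom{m+1}{2n+1}.
\]
\end{corollary}

\begin{example}
The case $k=1$ consists of~\eqref{BB} and~\eqref{CI}. For $k=3$ and
$\vec s=(0,0,0)$, the corollary can be checked by hand. We have $L(x_2)=1$ and
$L(x_2^3)=\z(3,1)=\pi^4/360$. Proposition~\ref{prop:chen} gives
$L_2(x_2^2)=\mu^2/2$ and $L_3(x_2^3)=\mu^4/4+\mu^2\z(2)+\z(3,1)$. Hence
\[
 Z_3(0,0,0)=3\z(3,1)+\mu^2\z(2)+\Big(\frac14-\frac12+\frac13\Big)\mu^4
 =\frac{27\pi^4}{40}=\frac13\cdot\frac{3^5\pi^4}{5!}.
\]
\end{example}

For $k=2$ we meet the symmetric multiple zeta values of Kaneko and Zagier. We
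take them in shuffle-regularized form, without reduction modulo $\pi^2$:
\[
 \z_S(s_1,\dots,s_r):=\sum_{j=0}^r(-1)^{s_1+\cdots+s_j}
 \z(s_j,\dots,s_1)\,\z(s_{j+1},\dots,s_r).
\]
Suppose that $l_1,\dots,l_d\ge2$ and that $\sum_j(l_j-1)$ is even. The sequence
starting at $0$ with these block lengths has the form
$(0,1,\{0\}^{s_r-1},\dots,1,\{0\}^{s_1-1},1,0)$, and we put
\[
 S(l_1,\dots,l_d):=(-1)^r\z_S(s_1,\dots,s_r).
\]

\begin{corollary}\label{cor:S}
Under these assumptions,
\[
 \sum_{j=1}^dS(l_j,\dots,l_d,l_1,\dots,l_{j-1})=
 \begin{cases}
 (-1)^m\,\dfrac{2^{2m+1}\pi^{2m}}{(2m+2)!}
   &\text{if $d$ is odd and $\sum_jl_j=2m+3$},\\[2ex]
 0&\text{if $d$ is even}.
 \end{cases}
\]
\end{corollary}

\begin{proof}
Let $u=x_{l_1}\cdots x_{l_d}$. The corresponding monomial does not contain
$N^2$, and $B_2=N+B\kappa B$. Therefore
\[
 L_2(u)=\mu\langle B^2N,u\rangle+\tfrac12\mu^2(L*L)(u),
\]
that is, $\Lambda_2(u)=\mu\langle B^2N,u\rangle$. The coefficient
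$\langle B^2N,u\rangle$ is the sum, over the letters $a_j=1$ of the sequence,
of the products
$I_\delta(0;a_1,\dots,a_{j-1};1)\,I_{\delta^{-1}}(1;a_{j+1},\dots,a_n;0)$.
Reversing the path in the second factor and using~\eqref{kont}, we see that
this sum is $S(l_1,\dots,l_d)$. Now apply Theorem~\ref{thm:cyc} with $k=2$.
\end{proof}

\begin{example}
The blocks $(2,2,3)$ give $\z_S(3,1)+\z_S(1,3)-\z_S(1,2,1)=2\pi^4/45$. Indeed,
the three values are $-\z(4)$, $-\z(4)$ and $-6\z(4)$. If instead $d=2n$ and
all the blocks have even length, we obtain a companion to~\eqref{CI}: the sum
of
\[
 \z_S(\{2\}^{m_1},1,\{2\}^{m_2},3,\dots,3,\{2\}^{m_{2n-1}},1,\{2\}^{m_{2n}})
\]
over the $2n$ cyclic shifts of $(m_1,\dots,m_{2n})$ is zero.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
By Proposition~\ref{prop:chi}, $\log\chi$ is primitive, which is the first
assertion. We claim that every primitive $\Theta\in\cW$ satisfies
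\begin{equation}\label{trace}
 \sum_{j=1}^d\langle\Theta,x_{l_j}\cdots x_{l_d}\,x_{l_1}\cdots x_{l_{j-1}}\rangle=
 \begin{cases}\langle\Theta,x_l\rangle&\text{if $d$ is odd},\\
 0&\text{if $d$ is even}.\end{cases}
\end{equation}
This is dual to \cite[Proposition~16]{HS}, and can be proved briefly as
follows. The coefficients $P_l$ of
\[
 \tfrac12\log\rho(r)=\sum_{d\text{ odd}}\frac{X(r)^d}{d}=\sum_{l\ge1}P_l\,r^l
\]
are primitive, and $P_l$ is $X_l$ plus longer words. So the $P_l$ freely
generate $\cW$. By the criterion of Friedrichs (see~\cite{Ree}), $\Theta$ is a
Lie series in them. Both sides of~\eqref{trace} vanish on commutators, and
they visibly agree on each $P_l$. This proves the claim.

It remains to compute $\langle\log\chi,x_l\rangle$, which equals
$\langle\chi,x_l\rangle$. For this we may discard all monomials containing $N$
more than once. When $N=0$ we have $\beta=\mu\sin(\pi T)/\pi=Q-Q^{-1}$ with
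$Q=e^{\pi iT}$, so that $D=(1-tQ)(1+tQ^{-1})$. Then~\eqref{chi1} becomes
\[
 \chi\equiv1+\mu\Big(\frac{1+t^2}{(1-tQ)(1+tQ^{-1})}-1\Big)N
 =1+\mu\sum_{k\ge1}t^k\big(Q^k+(-1)^kQ^{-k}\big)N.
\]
The coefficient of $t^kT^{l-1}N$ is $2\mu(k\pi i)^{l-1}/(l-1)!$ if $k+l$ is
odd, and zero otherwise. Dividing by $\mu^2$ and using~\eqref{trace} completes
the proof.
\end{proof}

\end{document}
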